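# A short proof of Krasikov's inequalities for zeros of real-rooted solutions of second order differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasikov proved two general theorems on the zeros of a Laguerre–Pólya function satisfying $f''-2af'+bf=0$. We derive both from one identity for the logarithmic derivative, using no theorem about the Laguerre–Pólya class. The harder theorem asserts, in particular, that a certain quartic is nonnegative. We show that this theorem is just the inequality $\|w\|_3\le\|w\|_2$, where $w$ lists the reciprocal differences between one zero and the others. The proof also weakens the hypotheses, eliminates the quartic's parameter, and identifies the cases of equality.

## 1. The theorems

A function $f\not\equiv0$ belongs to the Laguerre–Pólya class $\mathcal{LP}$ if

$$
f(x)=Cx^me^{-\alpha x^2+\beta x}\prod_j\Big(1-\frac{x}{z_j}\Big)e^{x/z_j}, \tag{1}
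$$

where $C,\beta,z_j$ are real, $\alpha\ge0$, $m\ge 0$ is an integer, and $\sum z_j^{-2}<\infty$. The product may be finite or empty, so real polynomials with only real zeros are included. Sums over $z$ below run over the zeros of $f$, with multiplicity.

Throughout, $f\in\mathcal{LP}$ satisfies

$$
f''-2af'+bf=0 \tag{2}
$$

with real functions $a,b$. We write

$$
t=f'/f,\qquad \Delta=b-a^2,\qquad J=\{x:\Delta(x)>0\}.
$$

The main result of Krasikov [3] consists of his Theorems 1 and 3, which are Theorems A and B below. Theorem A is the source of his bounds on the extreme zeros of Bessel functions and of the classical orthogonal polynomials.

**Theorem A.** *Suppose $f$ is not of the form $(px+q)e^{\gamma x}$. Let $c$ be a point where $f(c)\ne0$, equation (2) holds, and $t(c)=a(c)$. Then $c\in J$, and every zero $z$ satisfies*

$$
|z-c|>\Delta(c)^{-1/2}.
$$

*Thus, if $c$ lies between consecutive zeros $x_i<x_{i+1}$, then*

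$$
x_i<c-\Delta(c)^{-1/2},\qquad x_{i+1}>c+\Delta(c)^{-1/2}.
$$

*If $c$ lies to the left of the least zero $x_1$, or to the right of the largest zero $x_k$, then respectively*

$$
x_1>\inf_{x\in J}\big\{x+\Delta(x)^{-1/2}\big\},\qquad
x_k<\sup_{x\in J}\big\{x-\Delta(x)^{-1/2}\big\}.
$$

The functions $(px+q)e^{\gamma x}$ are not excluded in [3], but they have to be. For example, $f=x$, $a=x$, $b=2$, $c=1$ gives $|0-c|=\Delta(c)^{-1/2}$. The proof shows that strictness fails for every function of this form.

**Theorem B.** *Let $c$ be a simple zero of $f$, and let (2) hold near $c$. All coefficients below are evaluated at $c$.*

*(i) If $a$ is differentiable at $c$ and $b$ is continuous at $c$, then $\Delta-2a'\ge0$.*

*(ii) If $a$ is twice differentiable at $c$ and $b$ is differentiable at $c$, then $\Phi(\lambda)\ge0$ for all real $\lambda$, where*

$$
\begin{aligned}
\Phi(\lambda)={}&(b^2-8a^2a'-4ba'+4a'^2+4ab'-4aa'')\lambda^4\\
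&-4(ab-4aa'+b'-a'')\lambda^3+2(2a^2+b-2a')\lambda^2-4a\lambda+1 .
\end{aligned}
$$

In [3], Theorem B has stronger hypotheses: $\alpha=0$, all zeros are simple, and both $a$ and $b$ are differentiable (twice, for (ii)) in a neighbourhood of $c$.

## 2. Previous proofs and what is new

**Previous proofs.** The proofs in [3] rest on Laguerre's inequality $g'^2-gg''\ge0$ for $g\in\mathcal{LP}$. It is applied to three auxiliary functions:

- $g=f/(x-z)$ for Theorem A;
- $g=f-\lambda f'$ for Theorem B(i);
- $g=f-2\lambda f'+\lambda^2f''$ for Theorem B(ii).

The last two choices require Laguerre's theorem that $f\mapsto f-\lambda f'$ preserves the relevant class of real-rooted entire functions. The last also requires eliminating $f''$, $f'''$ and $f^{(4)}$ by means of (2) and expanding $g'^2-gg''$. That calculation is left to the reader.

In a later paper [4], Krasikov records identity (3) below for polynomials. He discards its square term to bound the extreme zeros in the opposite direction. He also derives from it, by four applications of L'Hôpital's rule, the first formula in (6). This gives B(i) for polynomials with meromorphic $a,b$; see also [2]. Formulas such as (6) are classical sum rules of Stieltjes–Calogero type [1, 5]. I claim no novelty for (3) or (6), and both are proved below. I know of no proof of B(ii) other than that of [3].

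**What is new.**

1. The main point is that $\Phi$ can be written in terms of two reciprocal power sums $s_2,s_3$, after which Theorem B reduces to $|s_3|\le s_2^{3/2}$. This removes Laguerre's preservation theorem, Laguerre's inequality, the auxiliary functions and the higher derivatives of $f$. (Comparing power sums to locate zeros is an old idea, familiar from the Euler–Rayleigh method.)
2. The two parts of Theorem B together are equivalent to the single inequality $27(\Delta'-a'')^2\le16(\Delta-2a')^3$, whose equality cases we determine.
3. Theorem A is obtained by reading (3) at a point where its square vanishes. The gain here is smaller, since the original proof is already short, but it settles when the inequalities are strict.

Section 3 contains the entire proof of both theorems.

## 3. Proof

Compute $-t'$ in two ways. Logarithmic differentiation of (1) gives $-t'=2\alpha+\sum_z(x-z)^{-2}$. This series converges locally uniformly in $\mathbb C$ away from the zeros, because $\sum z_j^{-2}<\infty$. On the other hand, (2) gives $-t'=t^2-f''/f=t^2-2at+b$. Hence, wherever $f\neq 0$ and (2) holds,

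$$
\boxed{\;2\alpha+\sum_z\frac1{(x-z)^2}=\big(t(x)-a(x)\big)^2+\Delta(x).\;} \tag{3}
$$

### Proof of Theorem A

At $x=c$ the square vanishes, so

$$
\Delta(c)=2\alpha+\sum_z\frac1{(c-z)^2}. \tag{4}
$$

By hypothesis, either $\alpha>0$ or the sum has at least two terms. So $\Delta(c)$ is positive and strictly exceeds each term $(c-z)^{-2}$. The remaining assertions follow at once, since $c\in J$. ∎

For the excluded functions, (4) reads $\Delta(c)=0$ or $\Delta(c)=(c-z)^{-2}$.

### Proof of Theorem B

Put

$$
s_2=2\alpha+\sum_{z\ne c}\frac1{(z-c)^2},\qquad s_3=\sum_{z\ne c}\frac1{(z-c)^3}.
$$

Each $|z-c|^{-1}$ is at most $\sqrt{s_2}$, and therefore

$$
|s_3|\le s_2^{3/2}. \tag{5}
$$

We compute $s_2$ and $s_3$ by expanding (3) at $c$. Write $h=x-c$ and $t-a=1/h+v$. The function $v+a=t-1/h$ is analytic at $c$, and

$$
-(v+a)'=2\alpha+\sum_{z\ne c}\frac1{(x-z)^2}=s_2+2s_3h+O(h^2).
$$

Thus $v'(c)=-s_2-a'(c)$, and in case (ii) also $v''(c)=-2s_3-a''(c)$. Cancelling $1/h^2$ from both sides of (3) gives

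$$
s_2+2s_3h+O(h^2)=\frac{2v}{h}+v^2+\Delta .
$$

Since $v$ and $\Delta$ are continuous at $c$, this forces $v=O(h)$. Letting $h\to0$ gives $s_2=2v'(c)+\Delta(c)$. In case (ii), Taylor's formula gives $2v/h=2v'(c)+v''(c)h+o(h)$, and comparing coefficients of $h$ gives $2s_3=v''(c)+\Delta'(c)$. So, at $c$,

$$
\Delta-2a'=3s_2,\qquad\text{and in case (ii)}\qquad \Delta'-a''=4s_3. \tag{6}
$$

The first formula proves (i).

For (ii), put $B=b-2a'$ and $E=b'-2aa'-a''$. The definition of $\Phi$ reads, coefficient by coefficient,

$$
\begin{aligned}
\Phi(\lambda)&=(B^2+4aE)\lambda^4-4(aB+E)\lambda^3+(4a^2+2B)\lambda^2-4a\lambda+1\\
&=(1-2a\lambda+B\lambda^2)^2-4E\lambda^3(1-a\lambda).
\end{aligned} \tag{7}
$$

By (6), $B=a^2+3s_2$ and $E=4s_3$. Set $P=|1-a\lambda|$ and $Q=|\lambda|\sqrt{s_2}$. Then (5) and (7) give

$$
\Phi(\lambda)\ge(P^2+3Q^2)^2-16PQ^3\ge0,
$$

where the last step is the arithmetic–geometric mean inequality for $P^2,Q^2,Q^2,Q^2$. ∎

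## 4. Consequences of the proof

**Corollary.** *Under the hypotheses of Theorem B(ii), at the zero $c$,*

$$
27\,(\Delta'-a'')^2\le16\,(\Delta-2a')^3 . \tag{8}
$$

*Equality holds if and only if $\alpha=0$ and $f$ has at most two zeros, counted with multiplicity. Moreover, as a condition on five real numbers $a,a',a'',b,b'$, inequality (8) is equivalent to the conclusions of B(i) and B(ii) together.*

*Proof.* By (6), inequality (8) is (5). If $s_2=0$, then $\alpha=0$, $c$ is the only zero, and equality holds. If $s_2>0$, equality throughout

$$
|s_3|\le\sum_{z\ne c}|z-c|^{-3}\le\sqrt{s_2}\sum_{z\ne c}(z-c)^{-2}\le s_2^{3/2}
$$

holds exactly when $\alpha=0$ and the sums have one term.

For the equivalence, put $D=\Delta-2a'$ and $E=\Delta'-a''$. If (8) holds, then $D\ge0$, and the last step of Section 3 applies with $D/3$ and $E/4$ in place of $s_2$ and $s_3$.

Conversely, suppose $D\ge0$ and $\Phi\ge0$. Divide (7) by $\lambda^4$ and put $\mu=1/\lambda-a$. This gives

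$$
(\mu^2+D)^2\ge4E\mu
$$

for $\mu\ne-a$, and hence for all real $\mu$ by continuity. If $D>0$, the choices $\mu=\pm\sqrt{D/3}$ give $|E|\le4(D/3)^{3/2}$, which is (8). If $D=0$, small $\mu$ of both signs force $E=0$, so (8) holds again. ∎

**Spacing.** The remaining general theorem of [3], Theorem 2, is proved there with a fourth auxiliary function. It also follows directly from (4). If $t(c)=a(c)$ and $z<c<z'$ for two zeros $z,z'$, then convexity of $u\mapsto u^{-2}$ on $(0,\infty)$ gives

$$
\Delta(c)\ge\frac1{(c-z)^2}+\frac1{(z'-c)^2}\ge\frac8{(z'-z)^2}.
$$

Hence $(z'-z)^2\ge 8/\Delta(c)$. The zeros need not be simple.

**Hermite polynomials.** For $H_k$ we have $a=x$ and $b=2k$. So (8) says that every zero satisfies

$$
27x^2\le4(2k-2-x^2)^3,
$$

with equality exactly when $k=1$ or $2$. Equivalently, $x^2+3(x^2/4)^{1/3}\le2k-2$, which gives

$$
|x|\le\sqrt{2k}-3\cdot2^{-11/6}k^{-1/6}+O(k^{-1/2}).
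$$

In [3] this bound is extracted from $\Phi$ by computing a resultant.
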